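\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Bb}{\mathbf B}
\newcommand{\eb}{\mathbf e}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

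\begin{document}

\title{\bf Transgression of the Euler class of $\GL(n,\Qb)$ and higher Rademacher functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Connes and Moscovici showed in \cite{CM1} that the Godbillon-Vey class, carried over to modular forms by a Hopf action, produces a rational $2$-cocycle on $\GL^+(2,\Qb)$. Its values are periods between cusps of Eisenstein series of weight $2$. Their transgression formula \cite[Thm.~4]{CM2} identifies this cocycle exactly. On $\SL(2,\Qb)$, its sum with the elementary Euler cocycle of Petersson and Asai is the coboundary of an extension of the Rademacher function. One identity of rational cochains thus ties together Eisenstein periods, the Euler class and Dedekind sums.
\medskip

For $\GL(n)$ these ingredients have been developed separately. Sullivan \cite{Su1} proved that the rational Euler class of $\SL(n,\Zb)$ vanishes, and Bismut and Cheeger \cite{BC} transgressed the Euler form by an Eisenstein series. Bergeron, Charollois and Garc\'ia \cite{BCG1} used that series to construct Nori's Eisenstein classes \cite{No}, which are known to be rational in cohomology (see also \cite{BKL}). On the arithmetic side there are the explicit $(n-1)$-cocycles of Sczech \cite{Sc} and Hill \cite{Hi}, compared in \cite{CDG}. Their values, however, are not numbers. The first depends on auxiliary linear forms that prescribe an order of summation, and the second is a generating series with poles. Integrals over modular symbols have been evaluated in \cite{BCG2, Br} for special classes of test functions.
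\medskip

In this paper we prove the transgression formula on $\GL(n,\Qb)$ for every even $n$; for odd $n$ the rational Euler class is zero. The main step is Theorem~\ref{period}, which evaluates the periods of the Eisenstein forms over straight simplices whose vertices are sent to the cusps one after another. It holds in every rank, weight and level, for all tuples of matrices however degenerate, and without smoothing. The answer is a finite sum of higher Dedekind sums, each multiplied by an Euler cocycle of a quotient space. The terms with zero quotient are of Sczech's type, and the others have no counterpart for $n=2$. At level one this gives an explicit rational Rademacher cochain of degree $n-1$, which transgresses the sum of the higher Godbillon-Vey and Euler cocycles (Theorem~\ref{main}). This property determines it up to a coboundary. On $\SL(n,\Zb)$ its coboundary is bounded by $2^{-n}$, which is optimal, and for $n=2$ we recover the theorem of Connes and Moscovici. We also show that for $n=4$ rationality fails if the vertices are allowed to move at comparable rates.
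\medskip

The idea of resolving degenerate tuples by an ordered perturbation is due to Sczech and Hill. The averaging of Sullivan's Euler cocycle \cite{Su2} goes back to Smillie and to Ivanov and Turaev \cite{IT} (see \cite{BM}). The boundary behavior of the Euler form was studied by Brown, Hu and Panzer \cite{BHP}; we carry out a similar analysis for theta series and combine it with a simple case of the expansion by regions used for Feynman integrals \cite{BS}. We keep the name Godbillon-Vey because the cocycle is the same cup product as for $n=2$. We construct no Hopf action in higher rank, and we do not address the $K$-homological question raised in \cite[Remark~5]{CM2}.

\tableofcontents

\section{The Eisenstein forms and the Euler form}

This preliminary section describes the transgression at the level of differential forms. The results are known in substance (cf.\ \cite{BC, BCG1, IT}). We include the short proofs in order to fix the normalizations.

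\subsection{Theta forms and their radial integrals}

Let $V=\Rb^n$, $G=\GL(n,\Qb)$ and $\ve(g)=\sign\det g$, and write $\ii=\sqrt{-1}$. A \emph{test function} $\vp$ is a rational linear combination of characteristic functions of cosets $x+L$, where $x\in\Qb^n$ and $L\subset\Qb^n$ is a lattice. If $L$ is a lattice of periods of $\vp$, we put
\[
\hat\vp(m)=\frac1{\operatorname{covol}L}\sum_{\lambda\in\Qb^n/L}\vp(\lambda)\,e^{-2\pi\ii m(\lambda)}
\]
for $m$ in the dual lattice, and $\hat\vp=0$ on the rest of $V^*$. The Poisson formula reads
\begin{equation}\label{poisson}
\sum_m\hat\vp(m)F(m)=\sum_\lambda\vp(\lambda)\int_{V^*}F(m)\,e^{-2\pi\ii m(\lambda)}\,dm .
\end{equation}

Let $\Qc$ be the cone of positive definite symmetric matrices, viewed as maps $q:V^*\to V$, and put $q[m]=m(qm)$. The group $G$ acts by $g\cdot q=gqg^T$ on $\Qc$ and on the symmetric space $\Xc=\Qc/\Rb_+$. For a polynomial $P$ on $V$ with rational coefficients, consider the $n$-form
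\[
\omega_{m,P}=\Big(\frac\ii2\Big)^nP\Big(\frac\ii2\,qm\Big)\,e^{-\pi q[m]}\;d(qm)_1\wedge\dots\wedge d(qm)_n
\]
on $\Qc$. It is closed, being the pull-back of an $n$-form on $V$ under $q\mapsto qm$. Its complex conjugate is $\omega_{-m,P}$. Hence the \emph{theta form} and the \emph{Euler form}
\begin{equation}\label{theta}
\Omega=\Omega_{\vp,P}=\sum_m\hat\vp(m)\,\omega_{m,P},\qquad \Eu=\int_{V^*}\omega_{m,1}\,dm
\end{equation}
are real and closed. With $g\vp=\vp\circ g^{-1}$ and $gP=P\circ g^{-1}$, a change of the variable $m$ gives
\begin{equation}\label{equiv}
g^*\Omega_{g\vp,gP}=\ve(g)\,\Omega_{\vp,P},\qquad g^*\Eu=\ve(g)\,\Eu .
\end{equation}
Both forms therefore make sense for any oriented rational vector space. For the zero space they are the constants $\vp(0)P(0)$ and $1$.

Let $h_u(q)=uq$, and let $\rho$ be the radial vector field that generates these dilations. The \emph{Eisenstein form} is
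\begin{equation}\label{eis}
E_{\vp,P}=\int_0^\infty\iota_\rho\,h_u^*\Omega_{\vp,P}\;\frac{du}u .
\end{equation}

\begin{lemma}\label{dE}
Let $n\ge1$. Then $\iota_\rho\Eu=0$ and the integral \eqref{eis} converges. The forms $\Eu$ and $E_{\vp,P}$ descend to $\Xc$, and
\[
dE_{\vp,P}=-\vp(0)P(0)\,\Eu .
\]
\end{lemma}

\begin{proof}
Put $\alpha_l=d(qm)_l=\sum_jm_j\,dq_{lj}$. Up to a constant factor,
\[
\iota_\rho\omega_{m,1}=\sum_j(-1)^{j-1}\frac{\partial e^{-\pi q[m]}}{\partial m_j}\bigwedge_{l\ne j}\alpha_l .
\]
After integration by parts in $m$, each pair $j<l$ contributes a multiple of $dq_{lj}-dq_{jl}=0$. Thus $\iota_\rho\Eu=0$. The substitution $m\mapsto m/\sqrt u$ gives $h_u^*\Eu=\Eu$. Combined with \eqref{poisson}, it also gives
\[
h_u^*\Omega=\sum_\lambda\vp(\lambda)\int\omega_{m,P(\sqrt u\,\cdot)}\,e^{-2\pi\ii m(\lambda)/\sqrt u}\,dm=\vp(0)P(0)\,\Eu+O(\sqrt u)
\]
as $u\to0$. Since $\omega_{0,P}=0$, the form $h_u^*\Omega$ decays exponentially as $u\to\infty$. Both estimates are locally uniform, with all derivatives. So \eqref{eis} converges to a dilation invariant form killed by $\iota_\rho$. Finally $d\,\iota_\rho h_u^*\Omega=u\frac d{du}h_u^*\Omega$, which gives the last assertion.
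\end{proof}

If $P$ is homogeneous of degree $k$, inserting $u^s$ in \eqref{eis} and continuing analytically in $s$ exhibits $E_{\vp,P}$ as an Eisenstein series:
\begin{equation}\label{hecke}
E_{\vp,P}=\frac{(n+k-1)!}{(-2\pi\ii)^{n+k}}\sum_{m\ne0}\frac{\hat\vp(m)P(qm)}{q[m]^{n+k+s}}\sum_j(-1)^{j-1}(qm)_j\bigwedge_{l\ne j}d(qm)_l\;\Big|_{s=0}.
\end{equation}

\subsection{Periods over straight simplices}

Let $\Delta(q_0,\dots,q_k)$ be the image in $\Xc$ of the affine simplex with vertices $q_i\in\Qc$. The periods that we shall study are
\begin{equation}\label{Pi}
\Pi_{\vp,P}(q_1,\dots,q_n)=\int_{\Delta(q_1,\dots,q_n)}E_{\vp,P}=\int_{\Rb_+^n}\Omega_{\vp,P},
\end{equation}
the last integral being taken along $q=\sum s_i^2q_i$. We write $\delta$ for the simplicial coboundary, $\delta c(x_0,\dots,x_k)=\sum(-1)^ic(x_0,\dots,\widehat{x_i},\dots,x_k)$. By Lemma~\ref{dE} and the Stokes formula,
\begin{equation}\label{stokes}
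\delta\Pi_{\vp,P}(q_0,\dots,q_n)=-\vp(0)P(0)\int_{\Delta(q_0,\dots,q_n)}\Eu .
\end{equation}

For vectors $Z_0,\dots,Z_n$ put $D=\det(Z_1,\dots,Z_n)$, and let $D_l$ be the same determinant with $Z_l$ replaced by $Z_0$. Let $\chi(Z_0,\dots,Z_n)$ be $\sign D$ if $-Z_0$ lies in the open cone spanned by $Z_1,\dots,Z_n$, and $0$ otherwise. For vectors in general position $\chi$ counts, with sign, the zeros of the affine section with values $Z_i$ at the vertices of a simplex. It is Sullivan's cocycle for the Euler class \cite{Su2}.

\begin{lemma}\label{gauss}
Let $q_0$ be positive definite and $q_1,\dots,q_n$ positive semidefinite. Let $Z_i$ be independent Gaussian vectors with $\Eb\,e^{2\pi\ii m(Z_i)}=e^{-\pi q_i[m]}$. Then, along $q=q_0+\sum_{i\ge1}s_i^2q_i$,
\[
\int_{\Rb_+^n}\Eu=\Eb\,\chi(Z_0,\dots,Z_n)=2^{-n}\,\Eb\sign(DD_1\cdots D_n).
\]
This vanishes for odd $n$.
\end{lemma}

\begin{proof}
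We have $\Eb[Z_ie^{2\pi\ii s_im(Z_i)}]=\ii s_i\,q_im\,e^{-\pi s_i^2q_i[m]}$ and $\frac\ii2d(qm)=\sum\ii s_i\,q_im\,ds_i$. Therefore
\[
\omega_{m,1}=e^{-\pi q_0[m]}\;\Eb\big[D\,e^{2\pi\ii m(\sum s_iZ_i)}\big]\,ds_1\cdots ds_n .
\]
Integration in $m$ gives $\Eu=\Eb[D\,p_0(-\sum s_iZ_i)]\,ds_1\cdots ds_n$, where $p_0$ is the density of $Z_0$. Integration in $s$ then gives the first equality.

If $D\ne0$, then almost surely exactly one of the $2^n$ changes of sign of $Z_1,\dots,Z_n$ brings $-Z_0$ into the cone, namely the one with signs $-\sign(D_l/D)$. So the average of $\chi$ over these changes is $(-2)^{-n}\sign(D^{n+1}D_1\cdots D_n)$. For even $n$ this is the stated expression. For odd $n$ both expressions are odd in $Z_0$ and have mean zero.
\end{proof}

\section{Degeneration at the cusps}

We now examine integrals such as \eqref{Pi} when the vertices go to infinity. We first show that, for a form with good boundary behavior, the limit is a finite sum of integrals of boundary values. We then compute the boundary values of $\Omega$ and $\Eu$.

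\subsection{Iterated limits and tame forms}

Consider positive variables $t_{ij}$, where $1\le j\le n$ and $i$ runs over a finite set of integers. The symbol $\Lim$ denotes the iterated limit in which they tend to $+\infty$ one at a time. The variables with the largest $i$ go first, in the order $j=1,\dots,n$; then come those with the next largest $i$, and so on. The group $\Lambda$ of Laurent monomials in the $t_{ij}$ is totally ordered by
\[
\tau\succ\tau'\iff\Lim\tau/\tau'=\infty .
\]
This order is lexicographic. In particular $t_{i1}\succ\dots\succ t_{in}$. Moreover the subgroup $\Lambda_p$ generated by the $t_{ij}$ with $i\le p$ is convex: a monomial outside $\Lambda_p$ lies above all of $\Lambda_p$ or below all of it.

For a finite set $J$ let $\Pb_J=\Rb_+^J/\Rb_+$, with homogeneous coordinates $r_a$. Each ordering $a_0,\dots,a_N$ of $J$ defines a \emph{chamber} $r_{a_0}\ge\dots\ge r_{a_N}$, with coordinates
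\[
y_\nu=r_{a_\nu}/r_{a_{\nu-1}}\in(0,1],\qquad1\le\nu\le N .
\]
A smooth form on $\Pb_J$ is called \emph{tame} if on every chamber it extends smoothly to the closed cube $[0,1]^N$.

Suppose that $J$ is divided into nonempty \emph{blocks} $J_0,\dots,J_k$ and that each $a\in J$ has a weight $t_a\in\Lambda$. A \emph{position} is a family of \emph{levels} of the form $\tau_a=\sigma_it_a$ for $a\in J_i$, where $\sigma_i\in\Lambda$, taken up to a common factor. Join two blocks by an edge if they have a level in common, and call the position \emph{connected} if this graph is connected. There are finitely many connected positions. Define
\[
f_\tau:\Rb_+^k\to\Pb_J,\qquad r_a=s_i\tau_a\quad(a\in J_i),\qquad s_0=1 .
\]

\begin{lemma}\label{regions}
Let $\alpha$ be a tame $k$-form. For every position $\tau$ the pointwise limit $\alpha_\tau=\Lim f_\tau^*\alpha$ exists and is absolutely integrable. It vanishes unless $\tau$ is connected, and
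\[
\Lim\int_{\Rb_+^k}f_t^*\alpha=\sum_\tau\int_{\Rb_+^k}\alpha_\tau .
\]
\end{lemma}

\begin{proof}
Break ties by a fixed ordering of $J$. The chambers then partition $\Pb_J$, and each is a product of intervals $(0,1)$ and $(0,1]$. By linearity we may replace $\alpha$ by a form equal to $h(y)\bigwedge_{\nu\in K}dy_\nu$ on one chamber and to zero elsewhere, with $|K|=k$ and $h$ continuous on the closed cube.

Each $\nu$ determines an edge between the blocks $J_i\ni a_\nu$ and $J_{i'}\ni a_{\nu-1}$, and
\[
f_\tau^*y_\nu=u_\nu\,\tau_{a_\nu}/\tau_{a_{\nu-1}},\qquad u_\nu=s_i/s_{i'} .
\]
At each stage of $\Lim$ this quantity is constant or tends to $0$ or to $\infty$. So all the successive limits of $f_\tau^*\alpha$ exist pointwise.

If the edges $\nu\in K$ do not form a spanning tree, all the pull-backs vanish. If they do, the $u_\nu$ with $\nu\in K$ are coordinates on $\Rb_+^k$, and exactly one position $\tau$ satisfies $\tau_{a_\nu}=\tau_{a_{\nu-1}}$ for all $\nu\in K$. This position is connected. For any other position some $y_\nu$ with $\nu\in K$ tends to $0$ or leaves the chamber, and the limit form is zero. For the distinguished position, $f_\tau^*\alpha$ is dominated by $\sup|h|$ times Lebesgue measure on the unit cube in the coordinates $u_\nu$. A rescaling of the $s_i$ gives $\int f_t^*\alpha=\int f_\tau^*\alpha$, and dominated convergence applies at each stage.
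\end{proof}

\subsection{Boundary values of the theta forms}

Let $(v_a)_{a\in A}$ be a finite family of rational vectors spanning $V$, zero vectors being allowed. We pull back $\Omega$ and $\Eu$ along
\[
q=\sum_{a\in A}r_a^2\,v_av_a^T .
\]
Then $\Eu$ is a form on $\Pb_A$. We regard $\Omega$ as a form on $\Pb_{A\cup\{*\}}$ by adding a coordinate $r_*=1$. For $\tau\in\Lambda^A$ let $\Omega^\tau$ and $\Eu^\tau$ be the limits, under $\Lim$, of the pull-backs by $r_a\mapsto\tau_ar_a$. The forms $\alpha_\tau$ of Lemma~\ref{regions} are obtained from them by putting $r_a=s_i$ on each block.

Let $U\subset W$ be rational subspaces of $V$. We orient $W$ and $V/W$ so that their orientations, in this order, give that of $V$. We denote by $\Omega_W^U$ the theta form of $W$, $\vp|_W$ and $P|_W$, with the sum in \eqref{theta} restricted to those $m\in W^*$ that vanish on $U$. It does not involve the vectors $v_a\in U$.

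\begin{proposition}\label{tame}
$1^0$. The forms $\Omega$ and $\Eu$ are tame.

$2^0$. Put $U=\spn\{v_a:\tau_a\succ1\}$ and $W=\spn\{v_a:\tau_a\succeq1\}$. Then
\[
\Omega^\tau=\Omega_W^U\wedge\Eu^\tau_{V/W},
\]
where the first factor is formed with the vectors of level $1$, and the second with the images of the $v_a$ in $V/W$.

$3^0$. The form $\Eu^\tau$ is unchanged if one deletes vectors which lie in the span of the vectors of strictly higher level.
\end{proposition}

\begin{proof}
\emph{Smoothness of the coefficients.} We first show that the coefficients with respect to the forms $d\log r_a$ extend smoothly to each closed cube. Since $qm=\sum r_a^2m(v_a)v_a$, those of $\Omega$ are constant linear combinations of the series
\[
c_M=\sum_m\hat\vp(m)\prod_{a\in M}\big(r_a^2\,m(v_a)\big)\,e^{-\pi q[m]},
\]
where $M$ is a list of indices, possibly with repetitions, whose vectors span $V$.

Fix a chamber. Call an index \emph{high} if it precedes $*$, and \emph{low} otherwise. Going through $A$ in order, select each vector that is independent of its predecessors. This gives a basis $v_{b_1},\dots,v_{b_n}$, in which the first $h$ indices, say, are high. By \eqref{equiv} we may assume that it is the standard basis. Put $\xi_j=r_{b_j}m_j$. Each $v_a$ is a combination of the $v_{b_j}$ with $b_j$ not after $a$. Hence $r_am(v_a)=u_a(\xi)$ is a linear form in the corresponding $\xi_j$, with coefficients polynomial in $y$. Since $u_{b_j}=\xi_j$,
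\[
F(\xi;y)=\prod_{a\in M}u_a(\xi)\;\exp\Big(-\pi\sum_{a\in A}u_a(\xi)^2\Big)
\]
is a smooth family of Schwartz functions, indexed by the closed cube.

By linearity we may assume that $\vp$ is a product of test functions of one variable. The Poisson formula in the last $n-h$ variables gives
\begin{equation}\label{cM}
c_M=\frac{\prod_{a\in M}r_a}{\prod_{j>h}r_{b_j}}\;\sum_z\psi(z)\,\wt F\Big(\frac{z_1}{\eta_1},\dots,\frac{z_n}{\eta_n};y\Big).
\end{equation}
Here $\wt F$ is a partial Fourier transform of $F$, and $\psi$ is bounded and supported on a rational lattice. We have put $\eta_j=1/r_{b_j}$ for $j\le h$ and $\eta_j=r_{b_j}$ for $j>h$, so that each $\eta_j$ is a monomial in $y$. Every derivative in $(\eta,y)$ of the term $z$ is bounded by a constant times $\prod_{z_j\ne0}(\eta_j/|z_j|)^R$, for any $R$. So the sum is smooth on the closed cube. A partial sum in which $z_j\neq0$ remains smooth after division by any power of $\eta_j$.

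It remains to treat the factor in front. Choose a basis within $M$ and arrange it in order. Its $j$-th index does not precede $b_j$. Hence the product of the low $r_a$, $a\in M$, divided by $\prod_{j>h}r_{b_j}$, is a monomial in $y$. If $M$ has high indices, let $a$ be the first one. Then $u_a$ involves only untransformed variables, so it is a factor of $\wt F$. Every nonzero term of \eqref{cM} therefore has $z_j\ne0$ for some $b_j$ not after $a$. For such a $j$, each high $r_{a'}$ with $a'\in M$ is $\eta_j^{-1}$ times a monomial in $y$. This proves that $c_M$ is smooth. For $\Eu$ the expression replacing \eqref{cM} is
\[
\frac{\prod_{a\in M}r_a}{\prod_jr_{b_j}}\int F(\xi;y)\,d\xi,
\]
with $M$ a basis, and it is smooth as well.
\smallskip

\emph{Opening one gap.} Write $A=A'\sqcup A''$ and let $W'$ be the span of the vectors of $A'$. Multiply the $r_a$, $a\in A''$, by $\epsilon\to0$. We claim that
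\begin{equation}\label{down}
\Omega\longrightarrow\Omega^0_{W'}\wedge\Eu_{V/W'},\qquad\Eu\longrightarrow\Eu_{W'}\wedge\Eu_{V/W'},
\end{equation}
the first factors being formed with $A'$ and the second with $A''$. Choose rational coordinates in which $W'=\Rb^k\times0$. Write $q=q'+\epsilon^2q''$ and $m=(m',m''/\epsilon)$. Then
\[
qm=q'm'+\epsilon\,q''(\epsilon m',m''),\qquad q[m]=q'[m']+q''[(\epsilon m',m'')] .
\]
The last quadratic form has a positive definite limit. Thus $\epsilon^{k-n}\omega_{m,P}$ tends to $\omega^{W'}_{m',P}\wedge\omega^{V/W'}_{m'',1}$ in the Schwartz space of $(m',m'')$. By \eqref{poisson}, $\Omega$ is the sum over $\lambda$ of $\vp(\lambda)$ times its Fourier transform at $(\lambda',\lambda''/\epsilon)$. Only the terms with $\lambda''=0$ survive, and this gives the first limit. The term $\lambda=0$, for $P=1$, gives the second.

If instead the $r_a$, $a\in A'$, are multiplied by $1/\epsilon$, dominated convergence in \eqref{theta} gives
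\begin{equation}\label{up}
\Omega\longrightarrow\Omega_V^{W'} .
\end{equation}

\emph{Conclusion.} On a chamber, each of our forms is a sum $\sum_Kh_K\bigwedge_{\nu\in K}d\log y_\nu$ with $h_K$ smooth on the closed cube. The field $y_\nu\partial/\partial y_\nu$ rescales the coordinates on one side of the $\nu$-th gap. The limit as $y_\nu\to0$ is given by \eqref{down} or, if $*$ comes after the gap, by \eqref{up}. Contraction with this field kills the limit: in \eqref{down} because $\iota_\rho\Eu_{V/W'}=0$, and in \eqref{up} because the coordinates of $A'$ do not occur. So $h_K$ vanishes on $y_\nu=0$ for each $\nu\in K$, and is smoothly divisible by $\prod_{\nu\in K}y_\nu$. This proves $1^0$.

Under $\Lim$ the point $(\tau_ar_a)$ tends to a point of a closed cube. The $y_\nu$ that separate distinct levels tend to $0$, and the others stay fixed. Since the coefficients are continuous, the gaps may be opened one at a time, in any order. Applying \eqref{down} just below the level $1$, and then \eqref{up} just above it, gives $2^0$. Repeated use of \eqref{down} shows that $\Eu^\tau$ is the product of the Euler forms of the graded pieces of the filtration by levels. The vectors described in $3^0$ vanish in their graded pieces, and deleting them does not change the filtration. This gives $3^0$.
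\end{proof}

\section{Periods with vertices at the cusps}

In this section we evaluate the limits of the periods of $\Eu$ and of $E_{\vp,P}$. For $g_i\in G$ with columns $v_{i1},\dots,v_{in}$ we put
\[
q_i(t)=\sum_jt_{ij}^2\,v_{ij}v_{ij}^T,\qquad X_i=\sum_jt_{ij}\,v_{ij} .
\]
Thus $q_i(t)$ is the translate by $g_i$ of a diagonal base point, which $\Lim$ sends to the standard cusp. By a $k$-\emph{cochain} on $G$ we mean a function on $G^{k+1}$ with $c(gg_0,\dots,gg_k)=\ve(g)\,c(g_0,\dots,g_k)$.

\subsection{The Euler cocycle}

Let $f$ be a real polynomial in the $t_{ij}$. If $f\ne0$ and its largest monomial is a square, let $\langle f\rangle$ be the sign of the coefficient of that monomial. Otherwise let $\langle f\rangle=0$. For independent centered Gaussian variables $\gamma_{ij}$, bounded convergence gives
\begin{equation}\label{bracket}
\Lim\,\Eb\sign f(\gamma_{ij}t_{ij})=\langle f\rangle .
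\end{equation}
We define
\[
e(g_0,\dots,g_n)=\Lim\int_{\Delta(q_0(t),\dots,q_n(t))}\Eu .
\]
This is a cocycle, because $\Eu$ is closed. Apply Lemma~\ref{gauss} with $Z_i=\sum_j\gamma_{ij}t_{ij}v_{ij}$. For odd $n$ we get $e=0$, and for even $n$
\begin{equation}\label{e}
e(g_0,\dots,g_n)=\Big(-\frac14\Big)^{n/2}\Big\langle\prod_{i=0}^n\det(X_0,\dots,\widehat{X_i},\dots,X_n)\Big\rangle\in\{0,\pm2^{-n}\}.
\end{equation}

Passing to the cusps does not change cohomology classes. Indeed, a function $c$ of $k+1$ points with $\delta c=0$ satisfies the prism identity $c(x'_0,\dots,x'_k)-c(x_0,\dots,x_k)=\delta H$. Here $H$ is the function of $k$ pairs $(x_i,x_i')$ given by
\begin{equation}\label{prism}
H=\sum_{i=1}^k(-1)^{i-1}c(x_1,\dots,x_i,x'_i,\dots,x'_k).
\end{equation}
Take $x_i=g_ig_i^T$ and $x_i'=q_i(t)$. For the periods of $\Eu$ and of $E_{\vp,P}$, the limit of $H$ exists by Lemma~\ref{regions} and Proposition~\ref{tame}, the columns of the fixed vertices being given weight $1$. In particular $e$ differs by the coboundary of a bounded cochain from
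\[
e_\circ(g_0,\dots,g_n)=\int_{\Delta(g_0g_0^T,\dots,g_ng_n^T)}\Eu .
\]
By Lemma~\ref{gauss}, $e_\circ$ is the averaged Sullivan cocycle of Ivanov and Turaev \cite{IT}. So $e$ represents the Euler class.

\subsection{Dedekind sums and the period formula}

Let $\Bb_j$ be the periodic Bernoulli functions, with the convention $\Bb_1(0)=0$. Let $w_1,\dots,w_k$ be a rational basis of a subspace $W$, and let $U\subset W$ be a rational subspace. Replace the $w_i$ by positive multiples that are periods of $\vp$, and use them to identify $W$ with $\Rb^k$. Write $P|_W=\sum_\kappa P_\kappa x^\kappa$. Let $T_U$ be the image of $U$ in $\Rb^k/\Zb^k$, with its Haar probability measure. We define the \emph{Dedekind sum}
\begin{equation}\label{S}
S_{\vp,P}(w_1,\dots,w_k;U)=\sum_{\lambda\in\Qb^k/\Zb^k}\vp(\lambda)\sum_\kappa P_\kappa\int_{T_U}\prod_{i=1}^k\frac{-\Bb_{\kappa_i+1}(\lambda_i+u_i)}{\kappa_i+1}\,du .
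\end{equation}
The sums are finite, and each integral is a sum of integrals of rational polynomials over rational polytopes. Hence $S_{\vp,P}\in\Qb$. For $U=0$ there is no integral, and we have an ordinary higher Dedekind sum. In general these are, up to normalization and to the convention at the jumps of $\Bb_1$, the sums studied by Gunnells and Sczech \cite{GS}.

\begin{lemma}\label{dedekind}
Orient $W$ by $w_1,\dots,w_k$. Along $q=\sum s_i^2w_iw_i^T$,
\[
\int_{\Rb_+^k}\Omega_W^U=S_{\vp,P}(w_1,\dots,w_k;U).
\]
In particular \eqref{S} does not depend on the multiples chosen.
\end{lemma}

\begin{proof}
By \eqref{up}, $\Omega_W^U$ is a boundary value of a tame form, so the integral converges absolutely. We may assume that $P|_W=x^\kappa$. Averaging over $T_U$ selects the $m$ that vanish on $U$, so
\[
\Omega_W^U=\sum_{\lambda\in\Qb^k/\Zb^k}\vp(\lambda)\int_{T_U}\Big(\sum_{m\in\Zb^k}e^{-2\pi\ii m(\lambda+u)}\bigwedge_iz_i^{\kappa_i}e^{2\pi\ii m_iz_i}dz_i\Big)du,
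\]
where $z_i=\frac\ii2s_i^2m_i$. Integration over $s_i\ge\epsilon$ turns the inner sum into $\prod_i\beta^\epsilon_{\kappa_i}(\lambda_i+u_i)$, with
\[
\beta_j^\epsilon(x)=\sum_{m\ne0}e^{-2\pi\ii mx}\int_{\ii m\epsilon^2/2}^{\ii m\infty}z^je^{2\pi\ii mz}\,dz .
\]
For $j\ge1$ this tends uniformly, as $\epsilon\to0$, to
\[
\sum_{m\ne0}\frac{j!\,e^{-2\pi\ii mx}}{(-2\pi\ii m)^{j+1}}=-\frac{\Bb_{j+1}(x)}{j+1}.
\]
For $j=0$ it is the convolution of $-\Bb_1$ with a Gaussian, so it tends to $-\Bb_1$ boundedly and at every point. The lemma follows by bounded convergence.
\end{proof}

Now fix $g_1,\dots,g_n\in G$. Consider a nonempty set $I\subset\{1,\dots,n\}$, with least element $p$, and a choice $\mathbf j=(j_p,\dots,j_n)$ of one column $w_l=v_{lj_l}$ in each of the matrices $g_p,\dots,g_n$. Put
\begin{equation}\label{UW}
W=\spn\{w_i:i\in I\},\qquad U=\spn\{v_{lj}:l\ge p,\ j<j_l\}.
\end{equation}
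We call $(I,\mathbf j)$ \emph{admissible} if the $w_i$, $i\in I$, are independent and $U\subset W$. Let
\[
D=\det(X_1,\dots,X_{p-1},w_p,\dots,w_n),
\]
and let $D_l$ be the same determinant with its $l$-th column replaced by $X_p$.

\begin{theorem}\label{period}
Let $n\ge1$, let $\vp$ be a test function and let $P$ be a rational polynomial.

$1^0$. For all $g_1,\dots,g_n\in G$ the limit
\[
\Phi_{\vp,P}(g_1,\dots,g_n)=\Lim\int_{\Delta(q_1(t),\dots,q_n(t))}E_{\vp,P}
\]
exists, and it is the rational number
\begin{equation}\label{formula}
\sum_{(I,\mathbf j)\ \mathrm{admissible}}2^{|I|-n}\,\Big\langle D\prod_{l\notin I}D_l\Big\rangle\;S_{\vp,P}\big((w_i)_{i\in I};U\big).
\end{equation}
Only the terms with $n-|I|$ even can be nonzero.

$2^0$. One has $\Phi_{g\vp,gP}(gg_1,\dots,gg_n)=\ve(g)\,\Phi_{\vp,P}(g_1,\dots,g_n)$, and
\begin{equation}\label{recip}
\delta\Phi_{\vp,P}=-\vp(0)P(0)\,e .
\end{equation}
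\end{theorem}

\begin{proof}
$1^0$. Apply Lemma~\ref{regions} to $\Omega$. The blocks are $J_0=\{*\}$, of weight $1$, and the sets $J_i$ of columns of the $g_i$, with weights $t_{ij}$. By \eqref{Pi} the limit exists and equals $\sum_\tau\int\Omega_\tau$. We normalize the positions by $\tau_*=1$ and determine those which contribute.

Suppose that $\Omega_\tau\ne0$. Let $I$ be the set of $i\geq1$ such that $g_i$ has a column of level $1$; this column is then unique. Since $\tau$ is connected, $I$ is nonempty. Let $p=\min I$. By Proposition~\ref{tame},
\begin{equation}\label{factor}
\Omega_\tau=\Omega_W^U\wedge(\Eu_{V/W})_\tau,
\end{equation}
where for the moment $U$ and $W$ are the spans of the columns of level $\succ1$ and $\succeq1$. The first factor is nonzero, so the columns of level $1$ span $W$. Hence $\dim W\le|I|$.

The columns of $g_p$ span $V$, and their levels lie in $\Lambda_p$. By Proposition~\ref{tame} and the convexity of $\Lambda_p$, the form \eqref{factor} depends only on the coordinates of those columns whose level is $\preceq1$ and lies in $\Lambda_p$. For $l>p$, at most one column of $g_l$ has its level in $\Lambda_p$. Since $ds_l$ must occur, there is exactly one, and its level is $\preceq1$. Call it $w_l=v_{lj_l}$. The earlier columns of $g_l$ lie above $\Lambda_p$ and the later ones below it. Let $w_p=v_{pj_p}$ be the column of $g_p$ of level $1$.

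If $W=V$, then $I=\{1,\dots,n\}$ and the $w_i$ form a basis. The position is determined by $\mathbf j$, and Lemma~\ref{dedekind} gives $\int\Omega_\tau=\sign(D)\,S_{\vp,P}(w_1,\dots,w_n;U)$. These positions account for the terms of \eqref{formula} with $|I|=n$.

Assume from now on that $W\ne V$, so that $j_p<n$. Let $\Fc$ be the family of vectors in $V/W$ with the following blocks:
\begin{itemize}
\item an initial block, consisting of the $v_{pj}$ with $j>j_p$;
\item for each $l<p$, the columns of $g_l$;
\item for each $l>p$ not in $I$, the single vector $w_l$.
\end{itemize}
Let $\tau'$ be the position of $\Fc$ induced by $\tau$. By Proposition~\ref{tame}, $3^0$, the second factor of \eqref{factor} is the form $\Eu_{\tau'}$ of the family $\Fc$. It has degree $n-\dim W$, and it is a form in the $n-|I|$ variables $s_l/s_p$, $l\notin I$. Therefore $\dim W=|I|$, and $(w_i)_{i\in I}$ is a basis of $W$. By Lemma~\ref{regions}, $\tau'$ is connected.

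In each block of $\Fc$ other than the initial one, the ratios of the levels lie in $\Lambda_{p-1}$. So in a connected position every level is congruent modulo $\Lambda_{p-1}$ to a level $t_{pj}/t_{pj_p}$ of the initial block. It follows that
\begin{equation}\label{small}
\text{all levels of $\Fc$ are $\prec1$ and lie in $\Lambda_p$.}
\end{equation}
The columns of level $\succ1$ are thus exactly the $v_{lj}$ with $l\ge p$ and $j<j_l$. Hence $U$ and $W$ are given by \eqref{UW}, and $(I,\mathbf j)$ is admissible.

Conversely, take an admissible $(I,\mathbf j)$ with $|I|<n$ and a connected position $\tau'$ of the corresponding family $\Fc$. Exactly one position $\tau$ puts the $w_i$, $i\in I$, at level $1$ and induces $\tau'$. Property \eqref{small} follows from connectedness alone. So $\tau$ gives back $I$, $\mathbf j$, $U$ and $W$, and $\Omega_\tau=\Omega_W^U\wedge\Eu_{\tau'}$.

We may therefore fix $(I,\mathbf j)$ and sum over all $\tau'$. Orient $W$ by $(w_i)_{i\in I}$, and let $\sigma$ be the sign of the shuffle that puts $I$ before its complement. In the coordinates $s_i$ ($i\in I$) and $s_l/s_p$ ($l\notin I$) the integral of \eqref{factor} is a product. By Lemma~\ref{dedekind}, and by Lemma~\ref{regions} applied to $\Fc$, the total contribution is
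\[
\sigma\cdot S_{\vp,P}\big((w_i)_{i\in I};U\big)\cdot\Lim\int f_t^*\Eu_{V/W}.
\]
The initial block spans $V/W$, so Lemma~\ref{gauss} applies to the last integral. If $n-|I|$ is odd, the integral vanishes. So does the bracket in \eqref{formula}, whose argument has odd degree in $X_p$. If $n-|I|$ is even, the Gaussian factors of the single vectors $w_l$ occur to an even power and may be dropped. By \eqref{bracket} the limit is then
\[
2^{|I|-n}\Big\langle\bar D\prod_{l\notin I}\bar D_l\Big\rangle,
\]
where $\bar D$ and $\bar D_l$ are the determinants in $V/W$ of the columns of $D$ and $D_l$ with index outside $I$. We have $D=\sigma C\bar D$ and $D_l=\sigma C\bar D_l$ for a constant $C>0$. The number of factors is odd, so removing the bars absorbs the sign $\sigma$. This proves \eqref{formula}.
\smallskip

$2^0$. Equivariance follows from \eqref{equiv}. To obtain \eqref{recip}, apply $\Lim$ to \eqref{stokes}. On each face the vertices go to the cusps in the induced order, which is the order used to define $\Phi_{\vp,P}$.
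\end{proof}

The identity \eqref{recip} is a reciprocity law for the sums \eqref{S}, with no condition of coprimality or general position. If we restrict to $\vp(0)=0$, or to $P(0)=0$, it says that $\Phi$ is a cocycle on $G$ with values in rational bilinear forms in $(\vp,P)$. By \eqref{prism} this cocycle represents the class of the closed forms $E_{\vp,P}$. It is the counterpart in all ranks of the generalized Rademacher functions of \cite[Thm.~12]{CM2}.

\begin{remark}
The terms with $|I|<n$ cannot be omitted. Take $n=3$, $P=1$ and $g_i=\operatorname{diag}(1,h_i)$ with $h_i\in\GL(2,\Qb)$. Let $\vp$ be the characteristic function of $(x,0,0)+\Zb^3$. The sum \eqref{S} vanishes whenever some $w_i$ lies in $U$, and this leaves only the term $I=\{3\}$, $j_3=1$. Thus
\[
\Phi_{\vp,1}(g_1,g_2,g_3)=-\Bb_1(x)\,e(h_1,h_2,h_3).
\]
\end{remark}

\section{Transgression within the Euler class}

We now take $n$ even and specialize to level one. For a lattice $L\subset\Qb^n$ we write $E_L$, $\Pi_L$ and $\Phi_L$ for the objects attached to $P=1$ and to the characteristic function of $L$.

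\subsection{The transgression formula in all ranks}

By Lemma~\ref{dE}, $dE_L=-\Eu$ for every $L$. So the differences
\[
\mu(g_0,g_1)=E_{g_0\Zb^n}-E_{g_1\Zb^n}
\]
form a $1$-cocycle with values in closed $(n-1)$-forms. Its cup product with integration over simplices is the \emph{Godbillon-Vey cocycle}. With base point in $\Xc$, and with base point at the cusp, it is given by
\begin{align*}
GV(g_0,\dots,g_n)&=\int_{\Delta(g_1g_1^T,\dots,g_ng_n^T)}\mu(g_0,g_1),\\
\wt{GV}(g_0,\dots,g_n)&=\Lim\int_{\Delta(q_1(t),\dots,q_n(t))}\mu(g_0,g_1).
\end{align*}
We define the \emph{Rademacher cochain} by the finite sum \eqref{formula}:
\[
\Rc(g_1,\dots,g_n)=\Phi_{g_1\Zb^n}(g_1,\dots,g_n)\in\Qb .
\]

\begin{theorem}\label{main}
Let $n\ge2$ be even.

$1^0$. $\wt{GV}$ is a rational cocycle on $\GL(n,\Qb)$, cohomologous to $GV$ over $\Rb$. On all of $\GL(n,\Qb)^{n+1}$,
\begin{equation}\label{trans}
\wt{GV}+e=-\delta\Rc .
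\end{equation}

$2^0$. Any rational cochain that satisfies \eqref{trans} differs from $\Rc$ by a coboundary.

$3^0$. On $\GL(n,\Zb)$ one has $\delta\Rc=-e$, and hence $|\delta\Rc|\le2^{-n}$. This bound is optimal: $\sup|\delta(\Rc+b)|\ge2^{-n}$ for every bounded real $(n-1)$-cochain $b$ on $\SL(n,\Zb)$.
\end{theorem}

\begin{proof}
$1^0$. On pairs $x_i=(L_i,q_i)$ consider the functions
\[
R(x_1,\dots,x_n)=\Pi_{L_1}(q_1,\dots,q_n),\qquad C(x_0,\dots,x_n)=(\Pi_{L_0}-\Pi_{L_1})(q_1,\dots,q_n).
\]
All terms of $\delta R$ except the first involve the lattice $L_0$. By \eqref{stokes},
\[
\delta R=-C+\delta\Pi_{L_0}=-C-\int_{\Delta(q_0,\dots,q_n)}\Eu .
\]
In particular $\delta C=0$. Put $x_i=(g_i\Zb^n,q_i(t))$ and apply $\Lim$. Theorem~\ref{period} gives \eqref{trans} and the rationality of $\wt{GV}$. The prism formula \eqref{prism}, applied to $C$, shows that $\wt{GV}-GV$ is a coboundary.

$2^0$. We must show that $H^{n-1}(G,\Qb_\ve)=0$, where $G$ acts on $\Qb_\ve$ through $\ve$. It suffices to do so with real coefficients. By the theorem of Borel and Yang \cite{BY}, restriction from the continuous cohomology of $\SL(n,\Rb)$ to $H^*(\SL(n,\Qb),\Rb)$ is an isomorphism. The former is the algebra of invariant forms on $\Xc$. It is generated by the forms $\operatorname{tr}(q^{-1}dq)^{4k+1}$, $k\geq 1$, and by the Euler form, which has degree $n$ (cf.\ \cite{Bo, BHP}). The trace forms are invariant under $\GL(n,\Rb)$. So for $j<n$ the quotient $G/\SL(n,\Qb)=\Qb^\times$ acts on $H^j(\SL(n,\Qb),\Rb_\ve)$ by the sign character. An abelian group has no cohomology with coefficients in a nontrivial character. The Hochschild-Serre spectral sequence now gives the vanishing.

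$3^0$. The form $\mu(g_0,g_1)$ vanishes for $g_0,g_1\in\GL(n,\Zb)$, so the first assertion follows from \eqref{trans} and \eqref{e}. In the bounded cohomology of $\SL(n,\Zb)$, the cocycle $-\delta(\Rc+b)=e-\delta b$ represents the restriction of the class of $e_\circ$, which is a continuous bounded Euler cocycle of $\SL(n,\Rb)$. Bucher and Monod \cite{BM} proved that the Euler class has norm $2^{-n}$. Restriction to a lattice is isometric in bounded cohomology \cite[Prop.~8.6.2]{Mo}, and the inequality follows.
\end{proof}

\begin{remark}
The formula can also be written with an Euler cocycle that takes the values $0,\pm1$, namely $e_\Zb=\Lim\chi(X_0,\dots,X_n)$ (cf.\ \cite{Hi}). By Lemma~\ref{gauss}, $e(g_0,\dots,g_n)$ is the mean of $e_\Zb(g_0d_0,\dots,g_nd_n)$ over all diagonal matrices $d_i$ with entries $\pm1$. Let $\bar H$ be the mean of \eqref{prism} for $c=e_\Zb$, $x_i=g_i$ and $x_i'=g_id_i$. Then $\wt{GV}+e_\Zb=-\delta(\Rc+\bar H)$.
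\end{remark}

\subsection{Comparison with the case $n=2$}

Identify $\Xc$ with the upper half plane by $q[m]=|m_1z+m_2|^2$. Then
\[
\frac{\det(qm,d(qm))}{q[m]^2}=-\re\frac{dz}{(m_1z+m_2)^2},
\]
and \eqref{hecke} becomes $E_{\Zb^2}=\re(\phi_0\,dz)$, where $\phi_0$ is the nonholomorphic Eisenstein series of weight $2$ in the normalization of \cite{CM2}. With $\mu_\gamma=2(\phi_0|\gamma-\phi_0)$, we obtain for $\gamma_1,\gamma_2\in\SL(2,\Qb)$
\[
\wt{GV}(1,\gamma_1,\gamma_1\gamma_2)=\frac12\lim_{y,y'\to\infty}\re\int_{\ii y}^{\gamma_2(\ii y')}\mu_{\gamma_1}\,dz .
\]
The constant terms of $\mu_{\gamma_1}$ at the cusps are real, so they contribute nothing along the imaginary axis. The right side is therefore half the real part of the regularized cocycle of \cite[\S2.3]{CM2}.

In \eqref{formula} only $I=\{1,2\}$ occurs. Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,\Zb)$ with $c\ne0$. The choices $\mathbf j=(2,1)$, $(1,2)$ and $(1,1)$ give, in this order, the three terms of
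\[
\Rc(1,\gamma)=\frac a{12c}+\frac d{12c}-\sign(c)\sum_{j\bmod c}\Bb_1\Big(\frac jc\Big)\Bb_1\Big(\frac{aj}c\Big),
\]
which is one twelfth of the Rademacher function. For an upper triangular matrix $\beta=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)\in\SL(2,\Qb)$ only $\mathbf j=(2,2)$ contributes, and $\Rc(1,\beta)=b/(12d)$. Formula \eqref{e} reads
\[
e(1,\gamma_1,\gamma_1\gamma_2)=-\tfrac14\sign(c_1c_2c_3),
\]
where $c_1,c_2,c_3$ are the lower left entries of $\gamma_1,\gamma_2,\gamma_1\gamma_2$. So \eqref{trans} gives $\Rc(1,\gamma\beta)=\Rc(1,\gamma)+\Rc(1,\beta)$ for $\gamma\in\SL(2,\Zb)$.

Finally put $\theta(\gamma)=-\frac1{2\pi}\lim_{y\to\infty}\arg(c\,\ii y+d)$, with $\arg\in[-\pi,\pi)$. The preceding formulas show that the function $\wt\Phi$ of \cite{CM2} is $\Rc(1,\cdot)+\theta$. Letting $z\to\ii\infty$ in the definition of the Petersson-Asai cocycle \cite{As} shows that it equals
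\[
e(1,\gamma_1,\gamma_1\gamma_2)+\theta(\gamma_1\gamma_2)-\theta(\gamma_1)-\theta(\gamma_2).
\]
Thus the restriction of \eqref{trans} to $\SL(2,\Qb)$ is the formula of \cite[Thm.~4]{CM2}.

\begin{remark}
For $n=2$ the two endpoints may go to their cusps at any rates. This fails for $n=4$. Let $\eb_1,\dots,\eb_4$ be the standard basis. Take $g_0,\dots,g_4$ with first columns $\eb_1,\eb_2,\eb_1+\eb_2,\eb_3,\eb_4$, and let the second columns of $g_0,g_1,g_2$ be $\eb_3+\eb_4$, $\eb_3-\eb_4$ and $\eb_1$. Put $t_{ij}=\epsilon^{j-1}$, except that $t_{02}=a\epsilon$ with $a>0$, and let $\epsilon\to0$.

In Lemma~\ref{gauss} we may divide $Z_i$ by $\gamma_{i1}$. With $C_i=\gamma_{i2}/\gamma_{i1}$, the five determinants $\det(Z_0,\dots,\widehat{Z_i},\dots,Z_4)$ have the leading terms
\[
-1,\quad1,\quad1,\quad-\epsilon(aC_0+C_1),\quad\epsilon(aC_0-C_1).
\]
So the period of $\Eu$ tends to $\frac1{16}\Eb\sign(a^2C_0^2-C_1^2)$. As $a$ varies, this takes every value in $(-\frac1{16},\frac1{16})$. By \eqref{stokes}, the periods of $E_L$ need not have a joint limit at the cusps, and along suitable paths they do not all converge to rational numbers. A rule for the approach, such as the one used in Theorem~\ref{period}, is therefore necessary.
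\end{remark}

\end{document}
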